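\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.2cm,top=2.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\idq}{idq}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]

\begin{document}

\title{A short proof of the reverse isodiametric inequality in 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aliev proved that every convex body $K\subset\R^3$ has a linear image $TK$ with
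$\Vol(TK)\geq\frac{\sqrt2}{12}\Diam(TK)^3$, as conjectured by Makai Jr.
We give a short elementary proof of this theorem. The case analysis of the
original proof is replaced by two observations: the Pl\"ucker relation bounds the
sum of the squared determinants of a few plane vectors, and a function that is
affine in each variable attains its minimum over a cube at a vertex.
The same argument shows that the constant $\frac{\sqrt2}{12}$ can be increased
for every $K$ other than a simplex.
\end{abstract}

\section*{Organisation of the paper}

Section~\ref{s-intro} contains the statements and an account of earlier work.
The inequality is proved in Sections~\ref{s-scheme}--\ref{s-weights}; the new
steps are Propositions~\ref{equal} and~\ref{weighted}.
Section~\ref{s-equality} is a supplement on the extremal bodies and is not
needed for the inequality.

\tableofcontents

\section{Introduction}\label{s-intro}

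Throughout, a convex body is a compact convex subset of $\R^n$ with an interior
point. We write $\Vol(K)$ for its volume, $\Diam(K)$ for its diameter and $K-K$
for the set $\{x-y \mid x,y\in K\}$.

\begin{definition}
The number $\idq(K)=\Vol(K)/\Diam(K)^n$ is called the isodiametric quotient of
the convex body $K\subset\R^n$.
\end{definition}

This quotient is largest for balls, and it is arbitrarily small for thin bodies.
The reverse isodiametric problem asks how large it can always be made by a linear
change of coordinates. The expected answer is the value for a regular simplex.

\begin{conj}[Makai Jr. \cite{makai}]\label{conj}
Each convex body $K\subset\R^n$ admits a map $T\in GL(n,\R)$ with
$$
\idq(TK)\geq\frac{\sqrt{n+1}}{n!\,2^{n/2}}.
$$
\end{conj}

For $n=2$ this is a theorem of Behrend \cite{behrend}. Gonz\'alez Merino and
Schymura \cite{gms} showed that it is enough to find a large determinant among
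the vectors of a John decomposition of the identity. They estimated this
determinant by the Cauchy--Binet formula, as Pe{\l}czy\'nski and Szarek \cite{ps}
had done in a related problem, and for $n=3$ obtained the constant
$\frac{\sqrt{10}}{30}$. The sharp constant was reached by Aliev.

\begin{theorem}[Aliev \cite{aliev}]\label{main}
For every convex body $K\subset\R^3$ there is a map $T\in GL(3,\R)$ with
$$
\Vol(TK)\geq\frac{\sqrt2}{12}\Diam(TK)^3.
$$
\end{theorem}

The theorem has consequences in the geometry of numbers, also given in
\cite{aliev}. For instance, a convex body of lattice width $\omega$ in $\R^3$ has
volume at least $\omega^3/12$.

Aliev reduces Theorem~\ref{main} to an optimization problem for ten numbers
bound by Pl\"ucker relations, and solves it by classifying the maximizers in a
long tree of cases. Recently Zhang \cite[Appendix~A]{zhang} deduced
Conjecture~\ref{conj} in all dimensions, together with its equality case, from
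the strong slicing theorem announced by OpenAI \cite{openai}, which says that
simplices maximize the isotropic constant. On that route the difficulty lies in
the slicing theorem. Zhang also shows that the determinant method cannot give
the conjectured constant in large dimensions.

The purpose of this note is to prove Theorem~\ref{main} with no case analysis
and with no tools beyond John's theorem and Steiner symmetrization. The first
steps are not new. The passage to determinants comes from \cite{gms}. Singling
out the vector of largest weight, the resulting optimization problem and the use
of Pl\"ucker relations come from \cite{aliev}, where a pairing of terms similar
to the one in \eqref{triple} below is used when one weight vanishes. What is new
is the solution of the optimization problem. We treat equal weights first, where
one inequality suffices, and then pass to arbitrary weights by interpolation.

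Following the cases of equality in this argument gives an elementary proof of
the following complement.

\begin{theorem}\label{equality}
A convex body $K\subset\R^3$ satisfies $\idq(TK)\leq\frac{\sqrt2}{12}$ for all
$T\in GL(3,\R)$ if and only if it is a simplex.
\end{theorem}

\section{The scheme of the proof}\label{s-scheme}

We start from two classical facts. The first is due to Groemer \cite{groemer}
(see also \cite[Theorem~2]{bh}), and we include its proof.

\begin{proposition}\label{chords}
If $K\subset\R^3$ is a convex body and $y_1,y_2,y_3\in K-K$, then
$$
\Vol(K)\geq\tfrac16|\det(y_1,y_2,y_3)|.
$$
\end{proposition}

\begin{proof}
We may assume that the $y_i$ are independent and, after a linear map, that they
form the standard basis $e_1,e_2,e_3$. Then $K$ contains a unit segment parallel
to each axis. Steiner symmetrization in the plane $e_j^\perp$ preserves convexity
and volume, and the new body contains the three segments translated along $e_j$
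so that their midpoints lie in $e_j^\perp$. After doing this for $j=1,2,3$ we get
a body containing the octahedron with vertices $\pm\frac12e_i$, whose volume is
$\frac16$.
\end{proof}

The second is John's theorem on the smallest ellipsoid containing a symmetric
body.

\begin{proposition}[John \cite{john}; see {\cite[Chapter~11]{gruber}}]\label{john}
For every convex body $L=-L$ in $\R^3$ there is a map $T\in GL(3,\R)$ such that
$TL$ lies in the unit ball and contains unit vectors $u_1,\dots,u_6$, not
necessarily distinct, with
\begin{equation}\label{decomp}
\sum_{i=1}^6\lambda_iu_iu_i^{\top}=Id_3
\qquad\text{for some }\lambda_1,\dots,\lambda_6\geq0.
\end{equation}
\end{proposition}

Apply this to $L=K-K$ and put
$$
\delta=\max_{i,j,k}|\det(u_i,u_j,u_k)|.
$$
By \eqref{decomp} the $u_i$ span $\R^3$, so $\delta>0$. Since $TL=TK-TK$, we have
\begin{equation}\label{reduction}
\Diam(TK)=1,\qquad \Vol(TK)\geq\frac{\delta}{6},
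\end{equation}
the second by Proposition~\ref{chords}. So Theorem~\ref{main} follows once we
know that $\delta^2\geq\frac12$. Taking traces in \eqref{decomp} gives
$\lambda_1+\dots+\lambda_6=3$, and we number the vectors so that $\lambda_6$ is
the largest weight. Three steps remain.

\begin{enumerate}
\item Project along $u_6$ and write $\delta^{-2}$ as a weighted sum of squared
determinants of five plane vectors (Lemma~\ref{projection}).
\item Estimate such sums when all weights are equal (Proposition~\ref{equal}).
\item Deduce that the weighted sum is at most $2$ (Proposition~\ref{weighted}).
\end{enumerate}

\section{Preliminary calculations}\label{s-prelim}

\begin{notation}
For vectors $w_1,\dots,w_k\in\R^2$ we put $a_{ij}=\det(w_i,w_j)$. We call the
family bounded if $|a_{ij}|\leq1$ for all $i,j$.
\end{notation}

Expanding the determinants gives the Pl\"ucker relation
\begin{equation}\label{plucker}
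a_{12}a_{ij}+a_{1j}a_{2i}=a_{1i}a_{2j}.
\end{equation}

\begin{lemma}\label{projection}
There is a bounded family $w_1,\dots,w_5$ with
$\sum_{1\leq i<j\leq5}\lambda_i\lambda_ja_{ij}^2=\delta^{-2}$.
\end{lemma}

\begin{proof}
Rotate so that $u_6=e_3$, and let $v_i\in\R^2$ consist of the first two
coordinates of $u_i$. Then $\det(v_i,v_j)=\det(u_i,u_j,u_6)$, so the vectors
$w_i=v_i/\sqrt\delta$ form a bounded family. The upper left $2\times2$ block of
\eqref{decomp} reads
\begin{equation}\label{block}
\sum_{i=1}^5\lambda_iw_iw_i^{\top}=\delta^{-1}Id_2 .
\end{equation}
Take determinants and use the Cauchy--Binet formula.
\end{proof}

\section{The case of equal weights}\label{s-equal}

\begin{proposition}\label{equal}
Every bounded family of $k\geq3$ vectors satisfies
$$
\sum_{1\leq i<j\leq k}a_{ij}^2\leq\binom k2-(k-3).
$$
\end{proposition}

\begin{proof}
The sum does not depend on the signs or the order of the vectors. We may
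therefore place them in the upper half-plane in counterclockwise order, so that
$0\leq a_{ij}\leq1$ for $i<j$. Passing from $(w_1,\dots,w_k)$ to
$(w_2,\dots,w_k,-w_1)$ keeps these inequalities and shifts the list
$a_{12},a_{23},\dots,a_{k-1,k},a_{1k}$ cyclically. Hence we may also assume that
$a_{12}$ is the largest number in this list.

Let $3\leq i<k$ and $j=i+1$, so that $a_{ij}^2\leq a_{12}a_{ij}$. For
$x,y\in[0,1]$ we have $x^2+y^2\leq x+y\leq1+xy$. Together with \eqref{plucker},
this gives
\begin{equation}\label{triple}
a_{ij}^2+a_{1j}^2+a_{2i}^2\;\leq\;a_{12}a_{ij}+1+a_{1j}a_{2i}
\;=\;1+a_{1i}a_{2j}\;\leq\;2 .
\end{equation}
Thus the $\binom k2$ terms of the sum, each at most $1$, include $k-3$ disjoint
triples, each with sum at most $2$.
\end{proof}

\section{The case of arbitrary weights}\label{s-weights}

\begin{proposition}\label{weighted}
Let $w_1,\dots,w_5$ be a bounded family. Let
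$0\leq\lambda_1,\dots,\lambda_5\leq\lambda_6$ and
$\lambda_1+\dots+\lambda_6=3$. Then
$$
\sum_{1\leq i<j\leq5}\lambda_i\lambda_ja_{ij}^2
\leq2-\frac8{25}\Big(\lambda_6-\frac12\Big)^2 .
$$
\end{proposition}

\begin{proof}
All indices in the sums below run from $1$ to $5$. Put $t=\lambda_6$. We claim
that
\begin{equation}\label{cube}
\sum_{i<j}x_ix_ja_{ij}^2\leq\frac8{15}\Big(\sum_{i<j}x_ix_j+t\sum_ix_i\Big)
\qquad\text{for all }x\in[0,t]^5 .
\end{equation}
Both sides are affine in each variable separately, so it is enough to check
\eqref{cube} at the vertices of the cube. Take a vertex with $k$ coordinates
equal to $t$ and the others equal to $0$. The left side is bounded by
Proposition~\ref{equal} if $k\geq3$, and trivially if $k\leq2$. After division
by $t^2$ the two sides compare as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
k&0&1&2&3&4&5\\ \hline
\text{left side, at most}&0&0&1&3&5&8\\
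\text{right side, }\frac4{15}k(k+1)&0&\frac8{15}&\frac85&\frac{16}5&\frac{16}3&8
\end{array}
$$
This proves \eqref{cube}. Now take $x_i=\lambda_i$. Here
$\sum_i\lambda_i=3-t$, and $\sum_{i<j}\lambda_i\lambda_j\leq\frac25(3-t)^2$ by
the Cauchy--Schwarz inequality. Therefore
$$
\sum_{i<j}\lambda_i\lambda_ja_{ij}^2
\leq\frac8{15}\Big(\frac25(3-t)^2+t(3-t)\Big)
=\frac8{25}(3-t)(2+t)=2-\frac8{25}\Big(t-\frac12\Big)^2 .\eqno\qed
$$
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{projection} and Proposition~\ref{weighted} give $\delta^{-2}\leq2$.
By \eqref{reduction}, $\Diam(TK)=1$ and
$\Vol(TK)\geq\frac1{6\sqrt2}=\frac{\sqrt2}{12}$.
\end{proof}

\section{The case of equality}\label{s-equality}

Let $S$ be the simplex with vertices $(\pm\frac12,0,0)$ and
$(0,\pm\frac12,\frac1{\sqrt2})$. It is regular, with unit edges and volume
$\frac{\sqrt2}{12}$. The body $S-S$ is the convex hull of its twelve edge
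vectors
\begin{equation}\label{edges}
(\pm1,0,0),\qquad(0,\pm1,0),\qquad
\big(\pm\tfrac12,\pm\tfrac12,\pm\tfrac1{\sqrt2}\big).
\end{equation}
We shall use the theorem of Rogers and Shephard \cite{rs}: every convex body
$K\subset\R^3$ satisfies $\Vol(K-K)\leq20\Vol(K)$, with equality exactly for
simplices.

\begin{proof}[Proof of Theorem~\ref{equality}]
The vectors $y$ in \eqref{edges} satisfy $\sum_y yy^{\top}=4\,Id_3$. Hence for
every $T\in GL(3,\R)$ the inequality of arithmetic and geometric means gives
$$
3|\det T|^{2/3}\leq\tr(T^{\top}T)=\frac14\sum_y|Ty|^2\leq3\Diam(TS)^2,
$$
so $\idq(TS)\leq\frac{\sqrt2}{12}$. Every simplex is a translate of some $TS$,
and one implication follows.

Conversely, suppose that no linear image of $K$ has quotient greater than
$\frac{\sqrt2}{12}$, and take $T$, $u_i$, $\lambda_i$ and $w_i$ as in
Sections~\ref{s-scheme} and~\ref{s-prelim}. Then $\Vol(TK)=\frac{\sqrt2}{12}$ and
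$\delta^{-2}=2$. Proposition~\ref{weighted} forces $\lambda_6=\frac12$. This is
the largest of six weights with sum $3$, so all the weights equal $\frac12$, and
$\sum_{i<j}a_{ij}^2=8$.

Thus equality holds in Proposition~\ref{equal} with $k=5$. In the numbering of
its proof, the four terms outside the two triples equal $1$, and both triples
give equality in \eqref{triple}. Since $x^2+y^2=x+y$ on $[0,1]^2$ only when
$x,y\in\{0,1\}$, two terms of each triple are integers, and then so is the third.
So eight of the ten numbers $a_{ij}^2$ equal $1$ and two equal $0$. The two
vanishing pairs of indices are disjoint. Indeed, $w_i=0$ would give four zeros,
and $a_{ij}=a_{il}=0$ with $w_i\neq0$ would give the third zero $a_{jl}$.

Evaluate the quadratic form \eqref{block} on $w_i$ turned through a right angle.
This gives $\frac12\sum_ja_{ij}^2=\delta^{-1}|w_i|^2=2|v_i|^2$, that is,
$$
1-\langle u_i,u_6\rangle^2=|v_i|^2=\frac14\sum_{j=1}^5a_{ij}^2 .
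$$
The last sum is $4$ for one index $i$ and $3$ for the other four. So $u_6$ is
orthogonal to one of the other vectors, say $u_5$, and has inner product
$\pm\frac12$ with the rest. As the weights are equal, any $u_i$ can play the role
of $u_6$. Consequently no two of the $u_i$ are parallel, and $u_1,\dots,u_4$ have
inner products $\pm\frac12$ with both $u_5$ and $u_6$. In an orthonormal basis
beginning with $u_5,u_6$, the twelve vectors $\pm u_i$ are therefore exactly the
vectors \eqref{edges}. It follows that
$$
\Vol(TK-TK)\geq\Vol(S-S)=20\Vol(S)=20\Vol(TK),
$$
and $K$ is a simplex by the theorem of Rogers and Shephard.
\end{proof}

\end{document}
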